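\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{High-frequency analysis of the KPZ fixed point and of the parabolic Anderson model at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\lec}{\lesssim}
\newcommand{\eqd}{\stackrel{\mathrm d}{=}}
\newcommand{\limst}{\stackrel{\mathrm{st}}{\Longrightarrow}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
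\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove central limit theorems for power variations in time, and for related functionals, of the logarithm of the stationary parabolic Anderson model with space-time white noise. The sampling step may be fixed or grow at any speed, so the increments are not locally Gaussian. For the KPZ fixed point, started from any initial condition with at most linear growth, we obtain a stable central limit theorem under infill asymptotics. The rate is $\sqrt n$, there is no asymptotic bias, and the variance does not depend on the initial condition. For functions of a single increment, the variance vanishes only in the affine case. The main step is to show that the correlations of these functionals at lag $n$ are $O(n^{-4/3+\eps})$, together with a matching bound on conditional expectations. The exponent $\frac43$ is optimal.
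\end{abstract}

\section{Introduction}

Let $u$ be the solution to the \emph{parabolic Anderson model}
\begin{equation}\label{eq:PAM}
\begin{aligned}
\partial_t u(t,x)&=\tfrac12\partial_x^2u(t,x)+\beta u(t,x)\dot W(t,x),&&(t,x)\in(0,\infty)\times\R,\\
u(0,x)&=\ee^{\beta B(x)},&&x\in\R,
\end{aligned}
\end{equation}
where $\beta>0$, $\dot W$ is a space-time white noise, and $B$ is an independent two-sided standard Brownian motion. The field $h(t,x):=\log u(t,x)+\beta^4t/24$ is the centered stationary solution to the \emph{KPZ equation}. Given observations at one point in space with time step $\Delta_n$, we form the \emph{normalized power variations}
\begin{equation}\label{eq:Vp}
V^n_p(h,t):=\frac1n\sum_{i=1}^{[nt]}\biggl|\frac{h(i\Delta_n,0)-h((i-1)\Delta_n,0)}{\tau_n}\biggr|^p,
\end{equation}
where $\tau_n$ is the typical size of an increment. We ask whether \eqref{eq:Vp} satisfies a \emph{central limit theorem (CLT)} at rate $\sqrt n$.

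By scaling, the law of \eqref{eq:Vp} depends on $\beta$ and $\Delta_n$ only through the coupling constant $\beta^4\Delta_n$. The existing theory of power variations for stochastic heat equations concerns the case in which this constant tends to zero. Laws of large numbers can be found in \cite{PT,Das}, and CLTs for additive noise or regular noise coefficients in \cite{BT,Chong20}. Our starting point is the paper of Chong \cite{Chong19}, who proved a CLT for multiplicative noise with a Riesz covariance of order $\alpha\in(0,1)$ and announced that a bias appears for space-time white noise. In all of these works, an increment is conditionally Gaussian to leading order, and the multiplicative structure is treated as a perturbation.

We treat the complementary case, where $\beta^4\Delta_n$ is bounded away from zero. It includes long records with a fixed sampling step, as well as infill sampling under strong noise. We prove the CLT throughout this range and at its endpoint $\beta=\infty$, which is the \emph{KPZ fixed point} $\fh$ of \cite{MQR}. As $\fh$ is scale invariant, its increments do not become Gaussian at any frequency. A special case of our results is that, for any initial condition with at most linear growth, any $t_0>0$ and $\Delta_n\to0$,
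\begin{equation}\label{eq:cubic}
\frac1{\sqrt{\Delta_n}}\Biggl(\sum_{i=1}^{[t/\Delta_n]}\bigl|\fh(t_0+i\Delta_n,x)-\fh(t_0+(i-1)\Delta_n,x)\bigr|^3-t\,\E[|\chi|^3]\Biggr)\limst c\,\cZ(t).
\end{equation}
Here $\chi$ has the Baik--Rains distribution, $c>0$ is a universal constant, and $\cZ$ is a Brownian motion independent of $\fh$.

We are not aware of an earlier CLT for temporal variations of the KPZ fixed point, or of the KPZ equation on the line at a fixed sampling step. The closest results are the following. Dauvergne, Sarkar and Vir\'ag \cite{DSV} proved laws of large numbers for the variations of geodesics in the directed landscape and of their weights. Laws of the iterated logarithm for the time increments of $\fh$ are given in \cite{DGL}. In the stationary case, $\fh(\cdot,0)$ has the covariance of a fractional Brownian motion with Hurst index $\frac13$ (see \cite{FS}), but this says nothing about nonlinear functions of its increments. CLTs for \emph{spatial} averages appear in \cite{BCW,CP}. Additive functionals of the exclusion process and of the stochastic Burgers equation are studied in \cite{Seth,GJ13}.

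The obstacle is that the slope of $h$ is a conserved quantity whose characteristic velocity is zero. Information about the past therefore stays near the point of observation. After $n$ steps, the slope remembered from time $0$ is of order $n^{-1/3}$, whereas a martingale approximation needs conditional expectations that decay faster than $n^{-1/2}$. By reflection symmetry, our functionals should feel the slope only at second order, which suggests the rate $n^{-2/3}$. The work consists of proving this rate, in a time-integrated form, without any small parameter.

Section~\ref{sect:main} contains the results. Section~\ref{sect:overview} states the intermediate steps and assembles them, and Section~\ref{sect:details} supplies the remaining proofs. Three auxiliary lemmas are in the appendix.

We write $a\lec b$ if $a\le Cb$, where $C$ does not depend on the step, the sample size or any of the scales involved. The $L^p$-norm is denoted by $\|\cdot\|_p$. The oscillation and the total variation of a function on an interval $I$ are denoted by $\osc_I$ and $\TV_I$, and $I$ is omitted if $I=\R$.

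\section{Set-up and main results}\label{sect:main}

The solution to \eqref{eq:PAM} has the law of $u_1(\beta^4t,\beta^2x)$, where $u_1$ is the solution for $\beta=1$. \emph{We therefore take $\beta=1$ from now on.}

Let $\cL(y,s;x,t)$ be the directed landscape of \cite{DOV}, taken independent of $B$. We call $\fh_0\colon\R\to[-\infty,\infty)$ \emph{admissible} if it is upper semicontinuous, not identically $-\infty$, and bounded from above by $C(1+|\cdot|)$ for some $C$. The KPZ fixed point started from $\fh_0$ is
\[
\fh(t,x):=\sup_{y\in\R}\{\fh_0(y)+\cL(y,0;x,t)\}.
\]
We write $\fh^B$ for the stationary version, where $\fh_0=\sqrt2B$. For $i\in\N$, the \emph{normalized increments} are
\[
X_i^\Delta:=\frac{h(i\Delta,0)-h((i-1)\Delta,0)}{(\Delta/2)^{1/3}}\quad(0<\Delta<\infty),\qquad X_i^\infty:=\fh^B(i,0)-\fh^B(i-1,0).
\]
For each $\Delta\in(0,\infty]$, they form a stationary sequence with moments of all orders. Fix $L\in\N$ and a function $f\colon\R^L\to\R$ such that, for some $C_f,q\ge0$,
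\begin{equation}\label{eq:H}
|f(0)|\le C_f,\qquad |f(z)-f(z')|\le C_f(1+|z|+|z'|)^q|z-z'|.
\end{equation}
This allows for $f(z)=|z|^p$ with $p\ge1$, for signed powers and for products of these. The function $f$ need not be even. Define
\[
\mu_f(\Delta):=\E[f(X_1^\Delta,\dots,X_L^\Delta)],\quad Y_i^\Delta:=f(X_i^\Delta,\dots,X^\Delta_{i+L-1})-\mu_f(\Delta),\quad \rho_f(n;\Delta):=\E[Y_1^\Delta Y^\Delta_{1+n}].
\]

\begin{Theorem}[Decay of correlations]\label{thm:decay}
Let $\delta,\eps>0$. There is a constant $C$, depending only on $\delta$, $\eps$, $L$, $q$ and $C_f$, such that for all $\Delta\in[\delta,\infty]$ and $n\in\N$,
\begin{align}
|\rho_f(n;\Delta)|&\le Cn^{-4/3+\eps},\label{eq:cov}\\
\bigl\|\E[Y_1^\Delta+\dots+Y_n^\Delta\mid B]\bigr\|_2&\le Cn^{1/3+\eps}.\label{eq:MW}
\end{align}
\end{Theorem}

In particular, the law of large numbers holds in $L^2$, and the series
\[
\cC_f(\Delta):=\rho_f(0;\Delta)+2\sum_{n=1}^\infty\rho_f(n;\Delta)
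\]
converges absolutely. Below, $\Longrightarrow$ denotes convergence in law in the Skorokhod space over $[0,\infty)$.

\begin{Theorem}[CLT for the KPZ equation]\label{thm:eq}
The function $\cC_f$ is continuous on $(0,\infty]$. If $\Delta_n\to\Delta\in(0,\infty]$ and $V^n_f(h,t):=\frac1n\sum_{i=1}^{[nt]}f(X_i^{\Delta_n},\dots,X^{\Delta_n}_{i+L-1})$, then
\[
\sqrt n\Bigl(V^n_f(h,t)-t\,\mu_f(\Delta_n)\Bigr)\Longrightarrow\sqrt{\cC_f(\Delta)}\,\cZ(t),
\]
where $\cZ$ is a standard Brownian motion.
\end{Theorem}

For the fixed point, let $t_0>0$ and $\Delta_n\to0$. Put $\Delta^n_i\fh(x):=\fh(t_0+i\Delta_n,x)-\fh(t_0+(i-1)\Delta_n,x)$ and
\[
V^n_f(\fh,t,x):=\Delta_n\sum_{i=1}^{[t/\Delta_n]}f\biggl(\frac{\Delta^n_i\fh(x)}{\Delta_n^{1/3}},\dots,\frac{\Delta^n_{i+L-1}\fh(x)}{\Delta_n^{1/3}}\biggr).
\]
We write $\cZ^n\limst\cZ$ for stable convergence in law to an independent limit. That is, $\E[\xi\psi(\cZ^n)]\to\E[\xi]\E[\psi(\cZ)]$ for all bounded random variables $\xi$ and all bounded continuous functions $\psi$.

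\begin{Theorem}[CLT for the KPZ fixed point]\label{thm:fp}
Let $\fh_0$ be admissible, and either deterministic or independent of $\cL$. Let $x_1,\dots,x_K\in\R$ be distinct. Then
\[
\frac1{\sqrt{\Delta_n}}\Bigl(V^n_f(\fh,t,x_k)-t\,\mu_f(\infty)\Bigr)_{k=1,\dots,K}\limst\sqrt{\cC_f(\infty)}\,\bigl(\cZ_k(t)\bigr)_{k=1,\dots,K},
\]
where $\cZ_1,\dots,\cZ_K$ are independent standard Brownian motions. For $\fh=\fh^B$, one may also take $t_0=0$.
\end{Theorem}

\begin{Theorem}[Nondegeneracy]\label{thm:pos}
Let $L=1$ and $\Delta\in(0,\infty]$. Then $\cC_f(\Delta)=0$ if and only if $f$ is affine.
\end{Theorem}

\begin{Remark}\label{rem}
\begin{enumerate}
\item Theorems~\ref{thm:fp} and \ref{thm:pos} with $f(z)=|z|^3$ give \eqref{eq:cubic}. If one observes $\lambda\fh$ with an unknown amplitude $\lambda>0$, the cubic variation thus yields an asymptotically normal estimator of $\lambda$. Its relative variance is the same for flat, droplet and Brownian initial conditions.
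\item The exponent $\frac43$ in \eqref{eq:cov} cannot be increased. For $f(z)=z$, scaling gives $\Var(\fh^B(n,0))=cn^{2/3}$ with $c>0$, and hence $\rho_f(n;\infty)\sim-\frac c9n^{-4/3}$.
\item Theorem~\ref{thm:eq} is restricted to the Brownian initial condition and to the linear noise coefficient. It does not cover $\Delta_n\to0$, so we make no claim about the perturbative white-noise problem raised in \cite{Chong19}.
\end{enumerate}
\end{Remark}

\section{Overview of the proofs}\label{sect:overview}

The square of the left-hand side of \eqref{eq:MW} is a sum of correlations for a process that runs backward in time and then forward again. We bound such a correlation by resampling the starting profile on an interval and following the discrepancy. The discrepancy rarely survives, and when it does, Galilean invariance shows that it is unlikely to be found at a prescribed place. These two gains apply to observables that are orthogonal to the slope over the interval. A decomposition into scales reduces the general case to this one.

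\subsection{Known results used in the proofs}\label{sect:inputs}

Let $Z_t(x,y)$ be the Green's function of \eqref{eq:PAM} from $(0,y)$ to $(t,x)$. For a continuous function $g$ with $|g|\le C(1+|\cdot|)$, define
\[
\cK_tg(x):=\frac t{24}+\log\int Z_t(x,y)\ee^{g(y)}\,\dd y,\qquad \pi_t^g(x,y):=\frac{Z_t(x,y)\ee^{g(y)}}{\int Z_t(x,y')\ee^{g(y')}\,\dd y'},
\]
and $Q^g_t(x,I):=\int_I\pi^g_t(x,y)\,\dd y$. We set $\cK_0g:=g$ and $e_v(y):=vy$. Then $h(t,\cdot)=\cK_tB$.

\begin{enumerate}
\item[(P1)] (\cite{AJRS}.) Almost surely, $Z_t$ is continuous and positive, $\cK_t$ preserves the above class of functions, and $x\mapsto Z_t(x,y')/Z_t(x,y)$ is nondecreasing whenever $y<y'$. The law of $Z$ is invariant under spatial translations and reflection. Moreover, as processes in $(x,y)$,
\begin{equation}\label{eq:shear}
Z_t(x,y)\eqd Z_t(y,x),\qquad Z_t(x,y)\ee^{vy}\eqd Z_t(x+vt,y)\ee^{vx+v^2t/2}.
\end{equation}
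\item[(P2)] (\cite{BG}; \cite[Theorem~1.1]{GRSS}.) Modulo additive constants, $\cK_t$ preserves the law of Brownian motion with any drift. It also preserves the joint law of $(g^-,g^+)$, where $g^-$ and $\tilde g$ are independent Brownian motions with drifts $-\theta<0$ and $\theta$, and
\[
g^+(x):=g^-(x)+\log\int_{-\infty}^x\ee^{\tilde g(z)-g^-(z)}\,\dd z.
\]
Here $g^+$ is a Brownian motion with drift $\theta$. The formula shows that, for each $y$, the increments of $g^+$ on $(-\infty,y]$ are independent of those of $g^-$ on $[y,\infty)$.
\item[(P3)] For $T>0$, the processes $h(T,0)-h(T-t,x)$ and $h(t,x)$, indexed by $[0,T]\times\R$, have the same law. Indeed, this holds for the height function of the stationary asymmetric exclusion process at density $\frac12$, because time reversal and particle--hole exchange each swap the two jump rates. It passes to the weakly asymmetric limit of \cite{BG}.
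\item[(P4)] (The tail bounds for Brownian initial data in \cite{CG}.) For all $\delta>0$ and $p\ge1$, we have $\sup_{t\ge\delta}t^{-1/3}\|h(t,0)\|_p<\infty$.
\item[(P5)] (\cite{Wu}, applied conditionally on the rescaled initial condition; see also \cite{QS,Virag}.) As $\Delta\to\infty$, the process $(\Delta/2)^{-1/3}h(\Delta t,2^{1/3}\Delta^{2/3}x)$ converges in law to $\fh^B(t,x)$, locally uniformly on $(0,\infty)\times\R$ and jointly with its initial condition. Hence (P3) also holds for $\fh^B$.
\item[(P6)] (\cite{DOV}.) The landscape has independent increments in time and satisfies the metric composition law. Its law is invariant under translations and under $1{:}2{:}3$ scaling. The sheet $S(x,y):=\cL(y,0;x,1)$ has the law of $S(y,x)$, and $S(x,y')-S(x,y)$ is nondecreasing in $x$ for $y<y'$. For each $t_1>0$, there is a finite random $C$ such that
\begin{equation}\label{eq:growth}
\biggl|\cL(y,s;x,t)+\frac{(x-y)^2}{t-s}\biggr|\le C\log^2(2+|x|+|y|),\qquad0\le s<t\le t_1,\quad x,y\in\R.
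\end{equation}
Furthermore, $\cL$ is mixing under spatial translations \cite[Appendix~B]{BSS}.
\item[(P7)] (\cite{SV}.) For admissible $\fh_0$ and $t>0$, the law of the increments of $\fh(t,\cdot)$ on a compact interval is absolutely continuous with respect to that of the increments of $\sqrt2B$.
\item[(P8)] (\cite{BR,CFS}.) The variable $X_1^\infty$ has the Baik--Rains law. Its distribution function is real analytic, by the formula in \cite{BR} in terms of the Hastings--McLeod solution of Painlev\'e~II. So this law is equivalent to Lebesgue measure.
\end{enumerate}

Let $\eta_t:=h(t,\cdot)-h(t,0)$. This is a stationary Markov process with semigroup $P_tG(g)=\E[G(\cK_tg)]$, acting on functionals $G$ that are invariant under the addition of constants. Write $\langle G,H\rangle:=\E[G(B)H(B)]$. By (P3), we have $(\eta_0,\eta_t)\eqd(-\eta_t,-\eta_0)$, so the adjoint of $P_s$ is given by $P_s^*G(g)=\E[G(-\cK_s(-g))]$. Consequently,
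\begin{equation}\label{eq:double}
\langle P_sG,P_tH\rangle=\E[G(B)H(\cT B)],\qquad \cT g:=\cK_t\bigl(-\cK'_s(-g)\bigr),
\end{equation}
where $\cK'$ is an independent copy of $\cK$.

\subsection{Resampling a Brownian bridge}\label{sect:resample}

Fix $\delta>0$. In this subsection, the parameters range over
\begin{equation}\label{eq:param}
T\ge\delta,\quad M\ge M_0,\quad\La:=M(2T)^{2/3},\quad t\in[T,2T],\quad s\in\{0\}\cup[T,2T],\quad r,r'\in[\delta^{2/3},\La],
\end{equation}
where $M_0=M_0(\delta)$ is large. All estimates are uniform in these parameters. We write $O(M^{-\infty})$ for a quantity that is $\lec M^{-p}$ for every $p$. A nonnegative random variable is \emph{negligible} if, for some constant $c>0$, it exceeds $\ee^{-cM}$ with probability $O(M^{-\infty})$. We can afford to lose powers of $M$ but not powers of $\log T$, since $\Delta$ may be arbitrarily large compared with $n$.

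\begin{Lemma}\label{lem:loc}
Let $t'\ge\delta$ and $x,v\in\R$, and let $g$ be a Brownian motion with drift $v$ that is independent of $Z_{t'}$. Then $Q_{t'}^g(x,\{y:|y-x-vt'|\ge M(t')^{2/3}\})$ is negligible.
\end{Lemma}

Let $J:=[-r,r]$. Additive constants play no role here, so we normalize $B$ by $B(-r)=0$. Write $B=B^\circ+b$, where $B^\circ$ agrees with $B$ outside $J$ and is affine on $J$. Then $b$ is a Brownian bridge on $J$ that is independent of $B^\circ$. Let $B':=B^\circ+b'$, where $b'$ is an independent copy of $b$.

The difference $B-B'$ is of size $\sqrt r$. The next lemma expresses that it survives until time $t$ with a probability of order $rT^{-2/3}$. This is a version of the coalescence estimate for geodesics in \cite{SS}. As there, the proof uses a comparison with stationary solutions in the manner of \cite{CaP}, together with a left--right independence property as in \cite{BBS}.

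\begin{Lemma}\label{lem:coal}
We have $\cK_tB-\cK_tB'=w_1+w_2$, where $\E[\TV(w_1)]\lec M^2r^{3/2}T^{-2/3}$ and $\sup_\R|w_2|$ is negligible.
\end{Lemma}

Let $\cA_r$ be the set of functionals $G$ such that
\[
|G(g)|\le1,\qquad|G(g)-G(g')|\le r^{-1/2}\osc_{[-r,r]}(g-g').
\]
Let $\cA^0_r$ consist of those $G\in\cA_r$ for which $\E[G(B)\mid B(r)-B(-r)]=0$.

\begin{Proposition}\label{prop:key}
For $G\in\cA_r^0$ and $H\in\cA_{r'}$,
\[
|\langle P_sG,P_tH\rangle|\lec M^3\frac{r^{3/2}}{\sqrt{r'}\,T^{2/3}}\min\biggl(1,\frac{r'T^{1/3}}{|t-s|}\biggr)+O(M^{-\infty}).
\]
\end{Proposition}

The minimum comes from averaging over Galilean transformations, an idea akin to velocity averaging in kinetic theory \cite{GLPS}. The device of changing the drift of the initial condition on a window of length about $T^{2/3}$ is taken from \cite{BQS}.

\subsection{Decomposition into scales and the decay of correlations}

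Let $\Delta\in[\delta,\infty)$, and define $F$ by $F(B):=\E[Y_1^\Delta\mid B]$. The next lemma is modeled on the multiscale proof of the second-order Boltzmann--Gibbs principle in \cite{GJ14}. It is the only place where reflection symmetry is essential. Without it, we would obtain $2^{-k/2}$ instead of $2^{-k}$.

\begin{Lemma}\label{lem:dec}
Let $M\ge M_0$, $m\ge0$ and $r_k:=2^kM\Delta^{2/3}$. Then
\[
F=A\sum_{k=0}^m2^{-k}G_k+R,
\]
where $0<A\lec M^{q+4}$, $G_k\in\cA^0_{r_k}$ for $k<m$, $G_m\in\cA_{r_m}$, and $\|R(B)\|_2=O(M^{-\infty})$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
First let $\Delta<\infty$. Take $T:=n\Delta$ and $M:=M_0n^\kappa$ with a small $\kappa>0$, so that $O(M^{-\infty})$ decays faster than any power of $n$. Let $m$ be the largest integer with $2^m\le n^{2/3}$. Then $r_0,\dots,r_m\in[\delta^{2/3},\La]$. For $k<m$ and $n\le i,j\le2n$, Proposition~\ref{prop:key} gives
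\[
4^{-k}|\langle P_{i\Delta}G_k,P_{j\Delta}G_k\rangle|\lec O(M^{-\infty})+M^5\begin{cases}n^{-2/3}&\text{if }i=j,\\ n^{-1/3}|i-j|^{-1}&\text{if }i\ne j.\end{cases}
\]
The sum of the right-hand side over $i$ and $j$ is $\lec M^5n^{2/3}\log(2n)$. For $k=m$, we use $2^{-m}|G_m|\lec n^{-2/3}$. By the triangle inequality in $k$, for $n\le n'\le2n$,
\[
\Biggl\|\sum_{i=n}^{n'}P_{i\Delta}F(B)\Biggr\|_2\lec M^{q+7}n^{1/3}\log^{3/2}(2n).
\]
Since $\E[Y^\Delta_{i+1}\mid B]=P_{i\Delta}F(B)$, summation over dyadic blocks gives \eqref{eq:MW} if $\kappa$ is small.

Next, let $\check F$ be defined like $F$, but with the arguments of $f$ in reverse order. By (P3), we have $\E[Y_1^\Delta\mid\eta_{L\Delta}]=\check F(-\eta_{L\Delta})$. Therefore,
\[
\rho_f(n+L;\Delta)=\Gamma(\check F,F),\qquad\Gamma(G,H):=\E[G(-\eta_0)H(\eta_T)].
\]
The form $\Gamma$ is symmetric by (P3), and the classes $\cA_r$ and $\cA_r^0$ are invariant under $g\mapsto-g$. Apply Lemma~\ref{lem:dec} to $F$ and to $\check F$. If $k\le k'\le m$ and $k<m$, then Proposition~\ref{prop:key} with $s=0$ and $t=T$ yields
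\begin{align*}
2^{-k-k'}\bigl(|\Gamma(\check G_k,G_{k'})|+|\Gamma(G_k,\check G_{k'})|\bigr)&\lec M^32^{-k-k'}r_k^{3/2}r_{k'}^{1/2}T^{-4/3}+O(M^{-\infty})\\
&=M^52^{(k-k')/2}n^{-4/3}+O(M^{-\infty}).
\end{align*}
The term with $k=k'=m$ is at most $4^{-m}\lec n^{-4/3}$. Summing over $k$ and $k'$ proves \eqref{eq:cov}, since lags up to $L$ are covered by (P4).

By (P4) and (P5), the vectors $(Y_1^\Delta,\dots,Y_n^\Delta)$ converge in law as $\Delta\to\infty$, jointly with the rescaled initial condition and with bounded moments of all orders. So \eqref{eq:cov} extends to $\Delta=\infty$. The same is true of \eqref{eq:MW}, as one sees by testing against bounded continuous functions of the rescaled initial condition.
\end{proof}

\subsection{The core CLT and the final step of the proof}

For $a\in\R$, let $\vartheta_a$ be the spatial shift that replaces $B$ by $B(a+\cdot)-B(a)$ and $\cL(y,s;x,t)$ by $\cL(y+a,s;x+a,t)$. It preserves the law of $(B,\cL)$. Estimate \eqref{eq:MW} is a uniform version of the condition of Maxwell and Woodroofe \cite{MW}. The blocking argument of \cite{PU} turns it into the following statement.

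\begin{Lemma}\label{lem:core}
The function $\cC_f$ is continuous on $(0,\infty]$. If $N_n\to\infty$ and $\Delta_n\to\Delta$ in $(0,\infty]$, then
\[
\cZ^n(t):=N_n^{-1/2}\sum_{i\le N_nt}Y_i^{\Delta_n}\Longrightarrow\sqrt{\cC_f(\Delta)}\,\cZ(t).
\]
If $\Delta_n=\infty$ for all $n$ and $|a_n^k-a_n^l|\to\infty$ for $k\ne l$, then the processes $\cZ^n\circ\vartheta_{a_n^k}$, $k=1,\dots,K$, converge jointly to independent copies of this limit.
\end{Lemma}

Theorem~\ref{thm:eq} is the case $N_n=n$.

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
Let $U^n$ be the left-hand side of the assertion and $U$ the claimed limit. We start with $\fh=\fh^B$ and $t_0=0$. By scaling, Lemma~\ref{lem:core} applies with step $\infty$, with $N_n$ the reciprocal of the sampling step, and with $a_n^k=N_n^{2/3}x_k$. Thus $U^n\Longrightarrow U$ for every finite set of distinct points.

To see that the convergence is stable, let $\xi$ be a function of $(B,\cL)$ and let $\psi$ be continuous, both bounded by $1$. Choose distinct numbers $a_1,\dots,a_N\in(0,a)$, where $a>0$ is so small that the points $x_k+a_j$ are all distinct. The processes $U^n\circ\vartheta_{a_j}$ then converge jointly to independent copies of $U$. By shift invariance,
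\[
\E[\xi\psi(U^n)]=\frac1N\sum_{j=1}^N\E\bigl[(\xi\circ\vartheta_{a_j})\,\psi(U^n\circ\vartheta_{a_j})\bigr].
\]
Replacing $\xi\circ\vartheta_{a_j}$ by $\xi$ and using the Cauchy--Schwarz inequality, we get
\[
\limsup_{n\to\infty}\bigl|\E[\xi\psi(U^n)]-\E[\xi]\E[\psi(U)]\bigr|\le\sup_{0<a'<a}\|\xi\circ\vartheta_{a'}-\xi\|_1+N^{-1/2}.
\]
The shifts act continuously on $L^1$ because $B$ and $\cL$ are continuous. So the right-hand side vanishes as $a\to0$ and $N\to\infty$. Since the convergence is stable, it remains valid under any probability measure that is absolutely continuous with respect to the law of $(B,\cL)$.

Now let $\fh_0$ be admissible, $t_0>0$ and $g:=\fh(t_0,\cdot)$. Let $g^R$ agree with $g$ on $[-R,R]$, and continue it to both sides by the two halves of an independent copy of $\sqrt2B$, the same for all $R$. By (P7), the law of $g^R-g^R(0)$ is absolutely continuous with respect to that of $\sqrt2B$. Also, $g^R$ is independent of the landscape after time $t_0$. Hence the theorem holds for the solution $\fh^R$ that starts from $g^R$ at time $t_0$.

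By \eqref{eq:growth}, there is a finite random $C$ such that $g$ and all $g^R$ are bounded from above by $C(1+|\cdot|)$. Fix $t_1>t_0$ and consider, for $t\in(t_0,t_1]$ and $k\le K$, the suprema over $y$ of $g(y)+\cL(y,t_0;x_k,t)$ and of $g^R(y)+\cL(y,t_0;x_k,t)$. Comparing with $y=x_k$ and using \eqref{eq:growth} again, we see that they can be restricted to $|y|\le R_0$, where the finite random variable $R_0$ does not depend on $t$ or on $R\ge\max_k|x_k|$. So, with probability tending to $1$ as $R\to\infty$, we have $\fh^R(t,x_k)=\fh(t,x_k)$ for all $t\in[t_0,t_1]$ and all $k$. The theorem follows.
\end{proof}

\section{Details of the proofs}\label{sect:details}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Write $t$ for $t'$. By \eqref{eq:shear}, $Q_t^{B+e_v}(x,\cdot)$ has the law of $Q_t^B(x+vt,\cdot)$. By translation and reflection, it thus suffices to bound $Q^B_t(0,[Mt^{2/3},\infty))$, with $B(0)=0$. For $\theta:=t^{-1/3}$, the exponential Markov inequality gives
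\[
Q^B_t(0,[Mt^{2/3},\infty))\le\ee^{-t^{1/3}(M-\Xi)},\qquad\Xi:=t^{-1/3}\bigl(\cK_t(B+e_\theta)(0)-h(t,0)\bigr).
\]
By \eqref{eq:shear}, we have $\cK_t(B+e_\theta)(0)\eqd h(t,t^{2/3})+\frac12t^{1/3}$. The difference $h(t,t^{2/3})-h(t,0)$ is centered Gaussian with variance $t^{2/3}$. So (P4) shows that $\|\Xi\|_p\lec1$ for every $p$. Outside the event $\{\Xi>M/2\}$, which has probability $O(M^{-\infty})$, the above bound is at most $\ee^{-\delta^{1/3}M/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coal}]
We omit the index $t$ and set $I:=[-2\La,2\La]$.

\emph{Step 1: The variation of the kernel.} Fix $g$ and $y\in J$. Then $1/\pi^g(x,y)=A_+(x)+A_-(x)$, where
\[
A_\pm(x):=\int_{\{\pm(y'-y)>0\}}\frac{Z(x,y')}{Z(x,y)}\ee^{g(y')-g(y)}\,\dd y'.
\]
By (P1), $A_+$ is nondecreasing and $A_-$ is nonincreasing. Let $a_+:=A_+(-2\La)$ and $a_-:=A_-(2\La)$ be their minima on $I$. For $x<x'$ in $I$, changing one of $A_\pm$ at a time gives
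\[
|\pi^g(x,y)-\pi^g(x',y)|\le\Bigl(\frac1{A_+(x)+a_-}-\frac1{A_+(x')+a_-}\Bigr)+\Bigl(\frac1{a_++A_-(x')}-\frac1{a_++A_-(x)}\Bigr).
\]
Both terms telescope along a partition of $I$. Hence
\begin{equation}\label{eq:TVpi}
\TV_I(\pi^g(\cdot,y))\le\frac2{a_++a_-}\le(a_+a_-)^{-1/2}.
\end{equation}

\emph{Step 2: Comparison with stationary solutions.} Let $(g^-,g^+)$ be as in (P2) with $\theta:=5\La/t$, independent of everything else. We evolve this pair with the transposed kernel:
\[
\ee^{k^\pm(y)}:=\int Z(x,y)\ee^{g^\pm(x)}\,\dd x,\qquad\tilde Q^\pm(y,\dd x):=Z(x,y)\ee^{g^\pm(x)-k^\pm(y)}\,\dd x.
\]
By \eqref{eq:shear} and (P2), the pair $(k^-,k^+)$ has the law of $(g^-,g^+)$ modulo constants. By Lemma~\ref{lem:loc}, the event
\[
\cE:=\bigl\{\tilde Q^-(2\La,(-\infty,-2\La])\ge\tfrac12,\ \tilde Q^+(-2\La,[2\La,\infty))\ge\tfrac12\bigr\}
\]
has probability $1-O(M^{-\infty})$. Suppose that $\cE$ occurs and that $y<y'\le2\La$. Lemma~\ref{lem:det}(i), applied to the transposed kernel, gives $\tilde Q^-(y',(-\infty,-2\La])\ge\frac12$. Together with (P1), this implies
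\[
\ee^{k^-(y')}\le2\int_{-\infty}^{-2\La}Z(x,y')\ee^{g^-(x)}\,\dd x\le2\,\frac{Z(-2\La,y')}{Z(-2\La,y)}\,\ee^{k^-(y)}.
\]
In the same way, $\ee^{k^+(y')-k^+(y)}\le2Z(2\La,y')/Z(2\La,y)$ for $-2\La\le y'<y$. As $|y|\le\La$, we obtain $a_\pm\ge\frac12I_\pm$ on $\cE$, where
\[
I_+:=\int_y^{y+\La}\ee^{(g+k^-)(y')-(g+k^-)(y)}\,\dd y',\qquad I_-:=\int_{y-\La}^y\ee^{(g+k^+)(y')-(g+k^+)(y)}\,\dd y'.
\]
Now let $g$ be a Brownian motion independent of $(Z,g^-,g^+)$. By the last statement in (P2), $I_+$ and $I_-$ are independent. Each has the law of $\int_0^\La\ee^{\sqrt2(B(z)-B(0))-\theta z}\,\dd z$. So \eqref{eq:TVpi} and Lemma~\ref{lem:exp} yield
\begin{equation}\label{eq:ETV}
\E[\bone_\cE\TV_I(\pi^g(\cdot,y))]\le2\,\E[I_+^{-1/2}]^2\lec\theta^2+\La^{-1}\lec M^2T^{-2/3}.
\end{equation}

\emph{Step 3: Interpolation.} For $\alpha\in[0,\frac\pi2]$, let $B_\alpha:=B^\circ+b\cos\alpha+b'\sin\alpha$ and $\dot B_\alpha:=\partial_\alpha B_\alpha$. Then $B_\alpha$ is a Brownian motion, and $\dot B_\alpha$ is a Brownian bridge on $J$ that is independent of $(B_\alpha,Z,g^-,g^+)$. For $w:=\cK B-\cK B'$, we have
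\[
w(x)=-\int_0^{\pi/2}\int_J\pi^{B_\alpha}(x,y)\dot B_\alpha(y)\,\dd y\,\dd\alpha.
\]
Since $\E[|\dot B_\alpha(y)|]\le\sqrt r$, it follows from \eqref{eq:ETV} that $\E[\bone_\cE\TV_I(w)]\lec M^2r^{3/2}T^{-2/3}$.

Let $w_1$ be the continuous function that equals $\bone_\cE w$ on $I$ and is constant on either side of $I$, and let $w_2:=w-w_1$. On $\cE$, we have $\sup|w_2|\le2\sup_{|x|\ge2\La}|w(x)|$. For $x\ge2\La$, Lemma~\ref{lem:det}(i) gives $Q^B(x,J)\le Q^B(2\La,(-\infty,\La])$, which is negligible by Lemma~\ref{lem:loc}. The same argument applies to $x\le-2\La$ and to $B'$. As $B=B'$ outside $J$, Lemma~\ref{lem:det}(iii) for the set $\R\setminus J$ shows that $\sup|w_2|$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since $G$ depends only on the increments within $J$, we have $\E[G(B)\mid B']=\E[G(B)\mid B(r)-B(-r)]=0$. With $J':=[-r',r']$, it follows from \eqref{eq:double} that
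\begin{equation}\label{eq:toD}
|\langle P_sG,P_tH\rangle|=\bigl|\E[G(B)(H(\cT B)-H(\cT B'))]\bigr|\le2\,\E[D(B,B')],
\end{equation}
where $D(g,g'):=\min\{1,(r')^{-1/2}\osc_{J'}(\cT g-\cT g')\}$.

\emph{Step 1: The size of the discrepancy.} We claim that
\begin{equation}\label{eq:split}
\cT B-\cT B'=\tilde w_1+\tilde w_2,\qquad\E[\TV(\tilde w_1)]\lec M^2r^{3/2}T^{-2/3},\qquad\sup|\tilde w_2|\text{ negligible}.
\end{equation}
For $s=0$, this is Lemma~\ref{lem:coal}. Otherwise, let $g:=-\cK_s'(-B')$. The pair $(-B,-B')$ has the law of $(B,B')$, so $-\cK'_s(-B)=g+w_1+w_2$ with $w_1$ and $w_2$ as in that lemma. By Lemma~\ref{lem:det}(ii), the claim holds with
\[
\tilde w_1:=\cK_t(g+w_1)-\cK_tg,\qquad\tilde w_2:=\cK_t(g+w_1+w_2)-\cK_t(g+w_1).
\]

\emph{Step 2: Changing the drift.} Let $V:=(M\La)^{-1/2}=M^{-1}(2T)^{-1/3}$. We show that
\begin{equation}\label{eq:tilt}
\E[D(B,B')]\le2\,\E[D(B+e_v,B'+e_v)]+O(M^{-\infty}),\qquad0\le v\le V.
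\end{equation}
Let $\bar e_v$ be the continuous function that equals $e_v$ on $[-5\La,5\La]$ and is constant on either side. It is affine on $J$, so adding it to $B$ and $B'$ changes $B^\circ$ only. By the Cameron--Martin theorem, the law of $(B+\bar e_v,B'+\bar e_v)$, modulo a common constant, has the density
\[
\mathcal D:=\exp\bigl(v(B(5\La)-B(-5\La))-5v^2\La\bigr)
\]
with respect to that of $(B,B')$. The exponent has variance at most $10/M$. Thus $\|\mathcal D\|_2\le2$ and $\P(\mathcal D<\frac12)=O(M^{-\infty})$. This proves \eqref{eq:tilt} with $\bar e_v$ in place of $e_v$.

To exchange the two, we localize. Let $Q'$ be the kernel associated with $\cK'$, and let $c$ be the constant from Lemma~\ref{lem:loc}. Call $g$ \emph{good} if, with $g_1:=-\cK'_s(-g)$,
\[
\inf_{|x|\le3\La}(Q')^{-g}_s(x,[-5\La,5\La])\ge1-2\ee^{-cM},\qquad\inf_{|x|\le\La}Q^{g_1}_t(x,[-3\La,3\La])\ge1-2\ee^{-cM}.
\]
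The first condition is dropped if $s=0$. For $g=B+e_v$, the functions $-g$ and $g_1$ are Brownian motions with drifts $-v$ and $v$, and $2Tv\le\La$. Applying Lemma~\ref{lem:loc} at the endpoints of the two ranges of $x$, and then Lemma~\ref{lem:det}(i), we see that $B+e_v$ is good with probability $1-O(M^{-\infty})$. The case $v=0$ gives
\[
\P(B+\bar e_v\text{ is not good})\le\|\mathcal D\|_2\,\P(B\text{ is not good})^{1/2}=O(M^{-\infty}).
\]
The two functions agree on $[-5\La,5\La]$. If both are good, two applications of Lemma~\ref{lem:det}(iii) show that $|\cT(B+e_v)-\cT(B+\bar e_v)|\lec\ee^{-cM}$ on $[-\La,\La]\supseteq J'$. The same holds for $B'$. Since $r'\ge\delta^{2/3}$ and $D\le1$, we obtain \eqref{eq:tilt}.

\emph{Step 3: Averaging over the drift.} By \eqref{eq:shear} and translation invariance, we have, jointly in $g$ and $x$,
\[
\cT(g+e_v)(x)\eqd\cT g(x+v(t-s))+vx+\tfrac12v^2(t-s).
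\]
The last two terms cancel in $D$. So \eqref{eq:split} and \eqref{eq:tilt} give, for every $v\in[0,V]$,
\[
\E[D(B,B')]\le2(r')^{-1/2}\,\E[\TV_{J'+v(t-s)}(\tilde w_1)]+O(M^{-\infty}).
\]
A given point belongs to $J'+v(t-s)$ for a set of values of $v$ of length at most $2r'/|t-s|$. By Fubini's theorem,
\[
\frac1V\int_0^V\TV_{J'+v(t-s)}(\tilde w_1)\,\dd v\le\min\biggl(1,\frac{2r'}{V|t-s|}\biggr)\TV(\tilde w_1).
\]
Since $1/V\lec MT^{1/3}$, the proposition follows from \eqref{eq:toD} and \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Let $[z]_M$ denote the coordinatewise truncation of $z$ to $[-M,M]$. Define $F^M$ like $F$, but for the function $f([\cdot]_M)$. Through the maps $\cK_{j\Delta}$, $j\le L$, this functional is defined for every $g$. By \eqref{eq:H} and (P4), we have $\|F(B)-F^M(B)\|_2=O(M^{-\infty})$. By Lemma~\ref{lem:det}(ii),
\[
|F^M(g)|\lec M^{q+1},\qquad|F^M(g)-F^M(g')|\lec M^{q+1}\Delta^{-1/3}\osc(g-g').
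\]

Let $\hat g$ agree with $g$ on $[-r_0,r_0]$ and be continued by independent Brownian increments, and put $\Phi_0(g):=\E[F^M(\hat g)]$. Since $\Delta^{-1/3}=M^{1/2}r_0^{-1/2}$, we have $\Phi_0\in A_0\cA_{r_0}$ with $A_0\lec M^{q+2}$. By Lemma~\ref{lem:loc} (with $ML^{-2/3}$ in place of $M$) and Lemma~\ref{lem:det}(iii), the variables $|\cK_{j\Delta}B(0)-\cK_{j\Delta}\hat B(0)|$, $j\le L$, are negligible. Hence
\[
\|F(B)-\Phi_0(B)\|_2=O(M^{-\infty}).
\]
Moreover, $\E[\Phi_0(B)]=0$, and $\Phi_0$ is invariant under $g\mapsto g(-\,\cdot)$ by (P1).

Let $N_k(g):=(g(r_k)-g(-r_k))/\sqrt{2r_k}$. For $\Phi\in\cA_{r_k}$, define $\Pi_k\Phi(g):=\E[\Phi(g^\circ+b)]$, where $g^\circ$ is the affine interpolation of $g$ on $[-r_k,r_k]$ and $b$ is a Brownian bridge on this interval. Then $\Pi_k\Phi$ is a version of the conditional expectation of $\Phi$ given $N_k$, and it belongs to $\cA_{r_k}$. In particular,
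\begin{equation}\label{eq:center}
\Phi-\Pi_k\Phi\in2\cA^0_{r_k}.
\end{equation}
Write $\Pi_k\Phi_0=\psi_k(N_k)$. The function $\psi_0$ is bounded by $A_0$ and Lipschitz with constant $\sqrt2A_0$. It is even, because reflection changes the sign of $N_0$. If $\zeta$ is a standard normal variable, then
\[
\psi_k(z)=\Psi_k(2^{-k/2}z),\qquad\Psi_k(z):=\E\bigl[\psi_0(z+\sqrt{1-2^{-k}}\,\zeta)\bigr],\qquad\Pi_{k+1}(\psi_k(N_k))=\psi_{k+1}(N_{k+1}).
\]
For $k\ge1$, the function $\Psi_k$ is even and $|\Psi_k''|\lec A_0$. Since also $\E[\psi_k(\zeta)]=0$, we obtain, for all $k\ge0$,
\begin{equation}\label{eq:psi}
|\psi_k'(z)|\lec A_02^{-k}(1+|z|),\qquad|\psi_k(z)|\lec A_02^{-k}(1+z^2).
\end{equation}

For $k\ge1$, let $\Phi_k:=\psi_{k-1}([N_{k-1}]_M)$. By \eqref{eq:psi}, there is $A\lec M^2A_0$ such that $\Phi_k\in\frac A22^{-k}\cA_{r_k}$ for all $k\ge0$. By \eqref{eq:psi} and Gaussian tail bounds, both $\Pi_k\Phi_k$ and $\Phi_{k+1}$ are within $2^{-k}O(M^{-\infty})$ of $\psi_k(N_k)$ in $L^2$. The lemma now follows from \eqref{eq:center} and the identity
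\[
\Phi_0=\sum_{k<m}(\Phi_k-\Pi_k\Phi_k)+\Phi_m+\sum_{k<m}(\Pi_k\Phi_k-\Phi_{k+1}).\qedhere
\]
\end{proof}

In the last two proofs, $\cF_i$ denotes the $\sigma$-field generated by $B$ and the noise up to time $i\Delta$. If $\Delta=\infty$, it is generated by $B$ and the landscape up to time $i$. We omit the superscript of $X_i$ and $Y_i$.

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Each $\rho_f(n;\cdot)$ is continuous on $(0,\infty]$ by the continuity of $h$, (P4) and (P5). By \eqref{eq:cov}, so is $\cC_f$. We may assume that $\Delta_n\ge\delta$ for all $n$. Fix $m\in\N$ and define
\[
\bar Y_j:=m^{-1/2}\sum_{i=(j-1)m+1}^{jm}Y_i,\qquad\cG_j:=\cF_{jm+L-1},\qquad R_j:=\E[\bar Y_j\mid\cG_{j-1}],\qquad D_j:=\bar Y_j-R_j.
\]
By stationarity and \eqref{eq:MW} with $\frac13+\eps=\frac25$, we have
\[
\|\E[R_1+\dots+R_k\mid\cG_0]\|_2=m^{-1/2}\|\E[Y_1+\dots+Y_{km}\mid\cF_{L-1}]\|_2\lec m^{-1/10}k^{2/5}.
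\]
In particular, $\|R_1\|_2\lec m^{-1/10}$. The maximal inequality for stationary adapted sequences in \cite[Proposition~2.3]{PU} gives
\[
\Bigl\|\max_{k\le N}|R_1+\dots+R_k|\Bigr\|_2\lec\sqrt N\Bigl(\|R_1\|_2+\sum_{l\ge0}2^{-l/2}\|\E[R_1+\dots+R_{2^l}\mid\cG_0]\|_2\Bigr)\lec\sqrt N\,m^{-1/10}.
\]
Consider the martingale $\cZ^{n,m}(t):=(m/N_n)^{1/2}\sum_{j\le N_nt/m}D_j$. The fourth moments of the $Y_i$ are bounded. So, on a fixed interval $[0,t_1]$, both the largest jump of $\cZ^{n,m}$ and the largest contribution of an incomplete block to $\cZ^n$ tend to $0$ in $L^2$ as $n\to\infty$. Therefore,
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\Bigl\|\sup_{t\le t_1}|\cZ^n(t)-\cZ^{n,m}(t)|\Bigr\|_2\lec m^{-1/10}.
\end{equation}

We turn to the quadratic variation. By \eqref{eq:cov}, $\E[\bar Y_1^2]-\cC_f(\Delta_n)\to0$ as $m\to\infty$, uniformly in $n$. In particular, $\|\bar Y_j\|_2\lec1$ and $\|D_j^2-\bar Y_j^2\|_1\lec m^{-1/10}$. For fixed $m$, the variable $\bar Y_j^2$ is a function of $m+L-1$ consecutive increments, and this function satisfies \eqref{eq:H} with constants that do not depend on $n$. So \eqref{eq:cov} gives a law of large numbers for $(\bar Y_j^2)_j$, uniformly in $n$. Altogether,
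\begin{equation}\label{eq:QV}
\lim_{m\to\infty}\limsup_{n\to\infty}\bigl\|[\cZ^{n,m}](t)-t\,\cC_f(\Delta)\bigr\|_1=0.
\end{equation}

For the second assertion, we also need the covariations. Since $\E[D_1\mid\cG_0]=0$, we can approximate $D_1$ in $L^2$ by finite sums $\sum_i\xi_i\zeta_i$. Here the $\xi_i$ are bounded and $\cG_0$-measurable, and the $\zeta_i$ are bounded centered functions of the landscape after time $L-1$. By the mixing property in (P6),
\[
\E\bigl[\xi_i\zeta_i\,((\xi_j\zeta_j)\circ\vartheta_a)\bigm|\cG_0\bigr]=\xi_i\,(\xi_j\circ\vartheta_a)\,\E[\zeta_i(\zeta_j\circ\vartheta_a)]\to0\qquad\text{as }|a|\to\infty.
\]
Hence $\E[D_1(D_1\circ\vartheta_a)\mid\cG_0]\to0$ in $L^1$. So, for $k\ne l$ and fixed $m$, the predictable covariation of $\cZ^{n,m}\circ\vartheta_{a^k_n}$ and $\cZ^{n,m}\circ\vartheta_{a^l_n}$ tends to $0$ in $L^1$. Their quadratic covariation differs from it by a martingale whose variance is $O(1/N_n)$.

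Now let $m=m_n\to\infty$ sufficiently slowly. By \eqref{eq:QV} and the martingale CLT \cite[Theorem~7.1.4]{EK}, both assertions hold for $\cZ^{n,m_n}$. By \eqref{eq:approx}, they hold for $\cZ^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $S_n:=Y_1+\dots+Y_n$, so that $\Var(S_n)/n\to\cC_f(\Delta)$. If $f$ is affine, the sum telescopes and $\Var(S_n)\lec n^{2/3}$. So $\cC_f(\Delta)=0$.

Conversely, suppose that $\cC_f(\Delta)=0$. Let $\eta^{(i)}$ be the spatial profile after $i$ steps, normalized to vanish at $x=0$. Fix $k\in\N$. For $j\le N$, the Markov property shows that $\E[S_{kN}\mid\cF_{jk}]-\E[S_{kN}\mid\cF_{(j-1)k}]$ equals $S_{jk}-S_{(j-1)k}$ plus a function of $(\eta^{((j-1)k)},\eta^{(jk)})$. These differences are orthogonal, so
\[
\Var(S_{kN})\ge N\,\E[\Var(S_k\mid\eta^{(0)},\eta^{(k)})].
\]
Letting $N\to\infty$, we find a measurable function $\Theta_k$ such that
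\begin{equation}\label{eq:rigid}
f(X_1)+\dots+f(X_k)=\Theta_k(\eta^{(0)},\eta^{(k)})\qquad\text{almost surely.}
\end{equation}
We now change the solution at intermediate times without changing the two profiles on the right.

\emph{The case $\Delta<\infty$.} We take $k=3$. Let $\bar u(t,x):=u(t,x)Q_t^B(x,[0,1])$, which is the solution with initial condition $\ee^B\bone_{[0,1]}$. By translation invariance,
\[
\int\E[Q_t^B(x,[0,1])]\,\dd x=\int\E[Q_t^B(0,[-x,1-x])]\,\dd x=1.
\]
Let $\varphi\ge0$ be a smooth function with compact support in $(0,3\Delta)$, and let $\tilde u(t,x):=u(t,x)+\varphi(t)\bar u(t,x)$. Then $\tilde u$ solves \eqref{eq:PAM} with $\dot W$ replaced by $\dot W+a$, where $a:=\varphi'\bar u/\tilde u$ is adapted. Since $|a(t,x)|\le|\varphi'(t)|Q_t^B(x,[0,1])$, we have $\E[\iint a^2\,\dd x\,\dd t]<\infty$.

Freeze $\varphi$ at the first time when $\int_0^t\int a^2\,\dd x\,\dd t'$ reaches a level $N$, and set $a=0$ afterward. By Girsanov's theorem, there is an equivalent measure, whose density has conditional moments of all orders given $B$, under which $\dot W+a$ is a white noise independent of $B$. As $u\le\tilde u\le(1+\sup\varphi)u$, uniqueness of mild solutions shows that $\tilde u$ has, under this measure, the law of $u$. Letting $N\to\infty$, we conclude that \eqref{eq:rigid} holds almost surely for the original $\tilde u$ as well.

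The fields $u$ and $\tilde u$ agree at times $0$ and $3\Delta$. With $c_j:=\log(1+\varphi(j\Delta)Q^B_{j\Delta}(0,[0,1]))/(\Delta/2)^{1/3}$, it follows that
\[
f(X_1+c_1)+f(X_2-c_1+c_2)+f(X_3-c_2)=f(X_1)+f(X_2)+f(X_3).
\]
Using countably many $\varphi$ and the continuity of $f$, we find one outcome for which this holds for all $c_1,c_2\ge0$. Taking a mixed difference with step $c$ in $(c_1,c_2)$ eliminates the first and the third term. We obtain $f(z+c)-2f(z)+f(z-c)=0$ for all $z\in\R$ and $c>0$. So $f$ is affine.

\emph{The case $\Delta=\infty$.} We take $k=2$. Let $g:=\sqrt2B$ and $\cK^\infty g(x):=\sup_y\{g(y)+S(x,y)\}$, and let $\tilde\cK^\infty$ be an independent copy of $\cK^\infty$. By the Markov property and (P3) for $\fh^B$,
\[
\bigl(\fh^B(j,\cdot)-\fh^B(1,0)\bigr)_{j=0,1,2}\eqd\bigl(-\tilde\cK^\infty(-g),\,g,\,\cK^\infty g\bigr).
\]
So \eqref{eq:rigid} is an almost sure identity for the triple on the right. It is not affected by adding a constant to $g$. By the Cameron--Martin theorem, it remains true when $g$ is replaced by $g+c(1-|\cdot|/r)_+$, simultaneously for all rational $c$ and $r>0$. By Lemma~\ref{lem:gap}, this replacement leaves the first and the third profile unchanged if $r$ and $|c|$ are small enough. Hence, almost surely,
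\[
f(X_1+c)+f(X_2-c)=f(X_1)+f(X_2)\qquad\text{for all sufficiently small rational }c.
\]
By (P8), $f$ is almost surely differentiable at $X_1$ and $X_2$, so $f'(X_1)=f'(X_2)$. The sequence $(X_i)$ is ergodic, because \eqref{eq:cov} applies to every bounded Lipschitz function of finitely many coordinates. Thus $f'(X_1)$ is almost surely constant. By (P8) again, $f'$ is constant almost everywhere, and $f$ is affine.
\end{proof}

\appendix
\section{Auxiliary results}

The first lemma collects standard pathwise consequences of (P1).

\begin{Lemma}\label{lem:det}
Almost surely, the following holds for all continuous $g$ and $g'$ of at most linear growth.
\begin{enumerate}
\item[(i)] For each $a\in\R$, the function $x\mapsto Q_t^g(x,(a,\infty))$ is nondecreasing.
\item[(ii)] We have $\sup|\cK_tg-\cK_tg'|\le\sup|g-g'|$ and $\TV(\cK_tg-\cK_tg')\le\TV(g-g')$.
\item[(iii)] For each Borel set $I$,
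\[
|\cK_tg(x)-\cK_tg'(x)|\le\sup_I|g-g'|-\log\min\{Q_t^g(x,I),Q_t^{g'}(x,I)\}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For $x<x'$, the ratio $\pi_t^g(x',y)/\pi_t^g(x,y)$ is nondecreasing in $y$ by (P1). This gives (i). Part (iii) follows from $\ee^{\cK_tg(x)}Q_t^g(x,I)\le\ee^{\sup_I|g-g'|}\ee^{\cK_tg'(x)}$ and symmetry. The choice $I=\R$ gives the first half of (ii). For the second half, let $w:=g-g'$ and note that
\[
\cK_tg(x)-\cK_tg'(x)=\int_0^1\int\pi_t^{g'+\alpha w}(x,y)w(y)\,\dd y\,\dd\alpha.
\]
By (i), each of these Markov kernels maps a bounded nondecreasing function to a nondecreasing function with no larger oscillation. It remains to apply this to the two parts of the Jordan decomposition of $w$.
\end{proof}

\begin{Lemma}\label{lem:exp}
Let $\theta\ge0$ and $I_\La:=\int_0^\La\ee^{\sqrt2B(z)-\theta z}\,\dd z$, where $B(0)=0$. Then $\E[I_\La^{-1/2}]\le2\theta+8\La^{-1/2}$ for every $\La>0$.
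\end{Lemma}

\begin{proof}
The variable $R_z:=\int_0^z\ee^{\sqrt2(B(z)-B(y))-\theta(z-y)}\,\dd y$ has the law of $I_z$. The process $R$ is a diffusion with generator $(x\partial_x)^2+(x^{-1}-\theta)x\partial_x$. Applied to $\phi(x):=\log(1+\sqrt x)$, this generator gives
\[
\frac{\sqrt x}{4(1+\sqrt x)^2}+\frac1{2\sqrt x(1+\sqrt x)}-\frac{\theta\sqrt x}{2(1+\sqrt x)}\ge\frac1{4\sqrt x}-\frac\theta2.
\]
The function $x\phi'(x)$ is bounded, $\phi\ge0$, and $I_z$ increases with $z$. So It\^o's formula on $[z_0,\La]$, with $z_0\downarrow0$, yields
\[
\frac\La4\E[I_\La^{-1/2}]\le\frac14\int_0^\La\E[R_z^{-1/2}]\,\dd z\le\frac{\theta\La}2+\E[\phi(I_\La)].
\]
Finally, $\E[\phi(I_\La)]\le\log(1+\sqrt\La)+2^{-1/2}\E[\max_{[0,\La]}B]\le2\sqrt\La$.
\end{proof}

\begin{Lemma}\label{lem:gap}
Let $g=\sqrt2B$ and $\cK^\infty g(x)=\sup_y\{g(y)+S(x,y)\}$. Almost surely, there is $r>0$ such that $\cK^\infty(g+\varphi)=\cK^\infty g$ on $\R$ whenever $|\varphi|\le r\bone_{[-r,r]}$.
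\end{Lemma}

\begin{proof}
Let $R\in\N$. By (P6) and (P7), the law of the process $g(y)+S(-R,y)-S(-R,0)$, $y\in[0,1]$, is absolutely continuous with respect to that of a multiple of Brownian motion. So this process is almost surely positive at some $y>0$. For this $y$ and all $x\ge-R$, the monotonicity in (P6) gives $g(y)+S(x,y)>g(0)+S(x,0)$. Thus, almost surely, $\cK^\infty g(x)>g(0)+S(x,0)$ for all $x\in\R$.

Comparing with $y=x$ and using \eqref{eq:growth}, we also see that $\cK^\infty g(x)-\max_{|y|\le1}\{g(y)+S(x,y)\}\to\infty$ as $|x|\to\infty$. By compactness and the lower semicontinuity of $\cK^\infty g$, there is $r>0$ such that
\[
\cK^\infty g(x)>r+\max_{|y|\le r}\{g(y)+S(x,y)\}\qquad\text{for all }x\in\R.
\]
So the points $|y|\le r$ do not contribute to the supremum, either for $g$ or for $g+\varphi$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AJRS} T.~Alberts, C.~Janjigian, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. The Green's function of the parabolic Anderson model and the continuum directed polymer. arXiv:2208.11255, 2022.

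\bibitem{BR} J.~Baik and E.M. Rains. Limiting distributions for a polynuclear growth model with external sources. \emph{J. Stat. Phys.}, 100, 2000.

\bibitem{BCW} R.M. Balan, L.~Chen, and J.~Wang. A functional central limit theorem for the KPZ equation with narrow wedge initial data. arXiv:2610.27219, 2026.

\bibitem{BBS} M.~Bal\'azs, O.~Busani, and T.~Sepp\"al\"ainen. Non-existence of bi-infinite geodesics in the exponential corner growth model. \emph{Forum Math. Sigma}, 8, 2020.

\bibitem{BQS} M.~Bal\'azs, J.~Quastel, and T.~Sepp\"al\"ainen. Fluctuation exponent of the KPZ/stochastic Burgers equation. \emph{J. Amer. Math. Soc.}, 24, 2011.

\bibitem{BG} L.~Bertini and G.~Giacomin. Stochastic Burgers and KPZ equations from particle systems. \emph{Comm. Math. Phys.}, 183, 1997.

\bibitem{BT} M.~Bibinger and M.~Trabs. On central limit theorems for power variations of the solution to the stochastic heat equation. arXiv:1901.01026, 2019.

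\bibitem{BSS} O.~Busani, T.~Sepp\"al\"ainen, and E.~Sorensen. The stationary horizon and semi-infinite geodesics in the directed landscape. arXiv:2203.13242, 2022.

\bibitem{CaP} E.~Cator and L.P.R. Pimentel. On the local fluctuations of last-passage percolation models. \emph{Stochastic Process. Appl.}, 125, 2015.

\bibitem{CP} L.~Chen and F.~Pu. Two-time spatial decorrelation for the flat KPZ fixed point. arXiv:2607.17113, 2026.

\bibitem{CFS} S.~Chhita, P.L. Ferrari, and H.~Spohn. Limit distributions for KPZ growth models with spatially homogeneous random initial conditions. \emph{Ann. Appl. Probab.}, 28, 2018.

\bibitem{Chong19} C.~Chong. High-frequency analysis of parabolic stochastic PDEs with multiplicative noise. arXiv:1908.04145, 2019.

\bibitem{Chong20} C.~Chong. High-frequency analysis of parabolic stochastic PDEs. \emph{Ann. Statist.}, 48, 2020.

\bibitem{CG} I.~Corwin and P.~Ghosal. KPZ equation tails for general initial data. \emph{Electron. J. Probab.}, 25, 2020.

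\bibitem{Das} S.~Das. Temporal increments of the KPZ equation with general initial data. arXiv:2203.00666, 2022.

\bibitem{DGL} S.~Das, P.~Ghosal, and Y.~Lin. Long and short time laws of iterated logarithms for the KPZ fixed point. Preprint, 2022.

\bibitem{DOV} D.~Dauvergne, J.~Ortmann, and B.~Vir\'ag. The directed landscape. \emph{Acta Math.}, 229, 2022.

\bibitem{DSV} D.~Dauvergne, S.~Sarkar, and B.~Vir\'ag. Three-halves variation of geodesics in the directed landscape. \emph{Ann. Probab.}, 50, 2022.

\bibitem{EK} S.N. Ethier and T.G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, New York, 1986.

\bibitem{FS} P.L. Ferrari and H.~Spohn. On time correlations for KPZ growth in one dimension. \emph{SIGMA}, 12, 2016.

\bibitem{GLPS} F.~Golse, P.-L. Lions, B.~Perthame, and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.}, 76, 1988.

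\bibitem{GJ13} P.~Gon\c{c}alves and M.~Jara. Scaling limits of additive functionals of interacting particle systems. \emph{Comm. Pure Appl. Math.}, 66, 2013.

\bibitem{GJ14} P.~Gon\c{c}alves and M.~Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. \emph{Arch. Ration. Mech. Anal.}, 212, 2014.

\bibitem{GRSS} S.~Groathouse, F.~Rassoul-Agha, T.~Sepp\"al\"ainen, and E.~Sorensen. Jointly invariant measures for the Kardar--Parisi--Zhang equation. arXiv:2309.17276, 2023.

\bibitem{MQR} K.~Matetski, J.~Quastel, and D.~Remenik. The KPZ fixed point. \emph{Acta Math.}, 227, 2021.

\bibitem{MW} M.~Maxwell and M.~Woodroofe. Central limit theorems for additive functionals of Markov chains. \emph{Ann. Probab.}, 28, 2000.

\bibitem{PU} M.~Peligrad and S.~Utev. A new maximal inequality and invariance principle for stationary sequences. \emph{Ann. Probab.}, 33, 2005.

\bibitem{PT} J.~Posp\'{\i}\v{s}il and R.~Tribe. Parameter estimates and exact variations for stochastic heat equations driven by space-time white noise. \emph{Stoch. Anal. Appl.}, 25, 2007.

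\bibitem{QS} J.~Quastel and S.~Sarkar. Convergence of exclusion processes and the KPZ equation to the KPZ fixed point. \emph{J. Amer. Math. Soc.}, 36, 2023.

\bibitem{SV} S.~Sarkar and B.~Vir\'ag. Brownian absolute continuity of the KPZ fixed point with arbitrary initial condition. \emph{Ann. Probab.}, 49, 2021.

\bibitem{SS} T.~Sepp\"al\"ainen and X.~Shen. Coalescence estimates for the corner growth model with exponential weights. \emph{Electron. J. Probab.}, 25, 2020.

\bibitem{Seth} S.~Sethuraman. Central limit theorems for additive functionals of the simple exclusion process. \emph{Ann. Probab.}, 28, 2000.

\bibitem{Virag} B.~Vir\'ag. The heat and the landscape I. arXiv:2008.07241, 2020.

\bibitem{Wu} X.~Wu. The KPZ equation and the directed landscape. arXiv:2301.00547, 2023.

\end{thebibliography}

\end{document}
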